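\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\PHilb}{\mathrm{PHilb}}
\newcommand{\Hloc}{\mathbb{H}}
\newcommand{\ev}{\varepsilon}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[RCA and parabolic Hilbert schemes via evaluation]
{From the rational Cherednik algebra to parabolic Hilbert schemes via evaluation at $(1,\dots,1)$}
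\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of a theorem of Gorsky, Simental and Vazirani: for coprime $m$ and $n$, the localized equivariant homology of the parabolic Hilbert schemes of $\{x^m=y^n\}$ is the simple module $L_{m/n}(\triv)$ over the rational Cherednik algebra of $\Sn$. We embed both spaces in the dual of a polynomial ring, one by integrating Chern classes and the other by evaluating at $(1,\dots,1)$, and we observe that the two images coincide. No prior knowledge of the weights, the character or the radical of a standard module is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hilbert schemes on singular curves}
The Hilbert schemes of points on a plane curve singularity carry a great deal of information. They are tied to the HOMFLY-PT invariants of its link \cite{OS,ORS} and, when the link is a torus knot, to rational Cherednik algebras \cite{GORS}. Gorsky, Simental and Vazirani \cite{GSV} made the second connection explicit, and our purpose is to simplify the proof of their main theorem.

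Fix coprime positive integers $m,n$. Let $C=\{x^m=y^n\}$ and $\cO_C=\C[[x,y]]/(x^m-y^n)$. The \emph{parabolic Hilbert scheme} is $\PHilb^x(C)=\bigsqcup_{k\ge0}\PHilb_{k,n+k}(C)$, where $\PHilb_{k,n+k}(C)$ parametrizes flags of ideals
\begin{equation}\label{eq:flag}
xJ_n=J_0\subset J_1\subset\dots\subset J_n\subset\cO_C,\qquad \dim\cO_C/J_i=k+n-i.
\end{equation}
The group $\C^*$ acts on it, and we write $U$ for its localized equivariant homology, with the equivariant parameter set to $1$.

Four kinds of geometric operators act on $U$, see Section \ref{sec:operators}. These are the Chern classes of the line bundles $\cL_i=J_i/J_{i-1}$, the Springer correspondences $B_i$ that vary the ideal $J_i$, the push-forward $T_*$ along the shift of flags, and a Gysin map $\Lambda$ going in the opposite direction. On the other side, the rational Cherednik algebra $H_{n,m}\cong H_{1,m/n}(\Sn,\C^n)$ is generated by the Dunkl-Opdam elements $u_i$, the simple reflections $s_i$, and two elements $\tau,\lambda$, see Section \ref{sec:DO}.

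\begin{theorem}[{\cite[Theorems 1.1 and 7.14]{GSV}}]\label{thm:intro}
The assignment
\begin{equation}\label{eq:assignment}
u_i\mapsto c_1(\cL_i)-m(n-1),\qquad s_i\mapsto 1-B_i,\qquad \tau\mapsto T_*,\qquad \lambda\mapsto\Lambda
\end{equation}
defines an action of $H_{n,m}\cong H_{1,m/n}(\Sn,\C^n)$ on $U$. The resulting module is isomorphic to $L_{m/n}(\triv)$, and the classes of the fixed points form an eigenbasis for the $u_i$.
\end{theorem}

Let $e\in\C\Sn$ be the trivial idempotent, and let $\Hilb(C)$ be the union of the Hilbert schemes of ideals of finite codimension in $\cO_C$.

\begin{corollary}[{\cite[Corollary 1.2]{GSV}}]\label{cor:intro}
The localized equivariant homology of $\Hilb(C)$ is a module over $eH_{1,m/n}e$, isomorphic to $eL_{m/n}(\triv)$.
\end{corollary}

\subsection{Rational Cherednik algebras}
The module $L=L_{m/n}(\triv)$ is a quotient of $\C[x_1,\dots,x_n]$, and evaluation at $(1,\dots,1)$ descends to a functional $\ev$ on $L$. We think of $\ev$ as an algebraic version of integration over $\PHilb^x(C)$. Putting $R=\C[\xi_1,\dots,\xi_n]$, we obtain two maps
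\[
L\xrightarrow{\ \Phi\ }R^*\xleftarrow{\ \Psi\ }U,\qquad
\Phi(v)(f)=\ev\bigl(f(u)v\bigr),\qquad \Psi(\alpha)(f)=\int f(\mathsf{c})\cap\alpha,
\]
where $\mathsf{c}_i=c_1(\cL_i)-m(n-1)$. They carry the two sides of \eqref{eq:assignment} to the same operators on $R^*$. The map $\Phi$ is injective because $L$ is simple, and $\Psi$ is injective because Chern classes separate the fixed points. Both images are generated by the same functional, so they are equal, and the theorem follows.

The argument also pins down the isomorphism: a fixed point corresponds to the eigenvector that takes the value $1$ at $(1,\dots,1)$.

\subsection{Relation to other work}
We know of two earlier proofs. The one in \cite{GSV} first describes $L$ completely. It diagonalizes the $u_i$ on standard modules by means of affine permutations and a Mackey filtration, finds the radical of the polynomial representation through the BGG resolution, and renormalizes the eigenbasis. The result is then matched with a classification of the fixed points. For the algebraic input one may also use Griffeth \cite{Gr}; see \cite{SV} for related descriptions by tableaux. Garner and Kivinen \cite{GK} instead obtain the action by convolution, extending \cite{BFN,HKW} and using the realization of the Cherednik algebra as a Coulomb branch \cite{KN,W}. They identify the spherical module by a dimension count, and show that their action agrees with that of \cite{GSV}. Their construction applies to arbitrary plane curve singularities.

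The present proof uses none of these steps. It also needs no presentation of the algebra in terms of $u_i,s_i,\tau,\lambda$, and no relation between the geometric operators has to be checked. We quote only the Dunkl representation and standard properties of equivariant homology.

Several ingredients are borrowed. The geometric operators, and the way their matrices are computed, come from \cite[Section 7.3]{GSV}. The identities in Lemma \ref{lem:relations} are well known \cite{DO,Gr,KS,W}. The operators that we put on $R$ are a form of the difference-reflection representation of \cite{Ch,KN,W}. Modules spanned by evaluation functionals in the dual of such a representation appear in \cite{EMV,Ha}. Normalizing eigenfunctions by their value at a special point, and using this to pass to functions on the spectrum, goes back to Opdam \cite{Op} and Cherednik \cite{Ch}. For affine Springer fibers, a related link between Chern classes and a polynomial representation is used in \cite{OY,VV}. Our contribution is the direct comparison of $\Phi$ with $\Psi$, which we have not found in the literature. The results of \cite{GSV} on Gieseker varieties, non-reduced curves and other standard modules are not treated here.

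\subsection{Structure of the paper}
Section \ref{sec:algebra} is algebraic and constructs $\Phi$. In Section \ref{sec:geometry} we construct $\Psi$ and prove Theorem \ref{thm:intro}, see Theorem \ref{thm:main}. Corollary \ref{cor:intro} is deduced at the end.

\section{Rational Cherednik algebras}\label{sec:algebra}

In this section $t,c\in\C$ are arbitrary, except that $t\ne0$.

\subsection{Definition and basic properties}
The algebra $H_{t,c}$ is the quotient of $\C\langle x_1,\dots,x_n,y_1,\dots,y_n\rangle\rtimes\Sn$ by the relations $[x_i,x_j]=[y_i,y_j]=0$ and
\[
[y_i,x_j]=c(ij)\quad(i\neq j),\qquad [y_i,x_i]=t-c\sum_{j\ne i}(ij).
\]
Rescaling the $y_i$ identifies $H_{t,c}$ with $H_{1,c/t}$. By \cite{D,EG}, the algebra acts on $\Delta=\C[x_1,\dots,x_n]$, with $x_i$ and $\Sn$ acting in the usual way and
\[
y_i=t\frac{\partial}{\partial x_i}-c\sum_{j\ne i}\frac{1}{x_i-x_j}\bigl(1-(ij)\bigr).
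\]
This formula shows that $\sum_i x_iy_i-c\sum_{i<j}(ij)$ acts on polynomials of degree $k$ by the scalar $tk-c\binom n2$. Hence every submodule of $\Delta$ is graded. A proper submodule contains no nonzero constant, so the sum $N$ of all proper submodules is proper. The simple module $L=\Delta/N$ is, by definition, $L_{c/t}(\triv)$. It is generated by $1$.

\subsection{The Dunkl-Opdam subalgebra}\label{sec:DO}
Let $s_i=(i,i+1)$ and $\omega=(12\cdots n)$, and put
\[
u_i=x_iy_i-c\sum_{j<i}(ij),\qquad \tau=x_1\omega,\qquad\lambda=\omega^{-1}y_1.
\]
The elements $s_i,\tau,\lambda$ generate $H_{t,c}$, and $\tau\lambda=u_1$.

We regard $R=\C[\xi_1,\dots,\xi_n]$ as the ring of polynomial functions on $\C^n$. Let $s_i$ act on $\C^n$ by exchanging two coordinates, and set
\[
\pi(w_1,\dots,w_n)=(w_n+t,w_1,\dots,w_{n-1}),\qquad \nabla_if=\frac{f-f\circ s_i}{\xi_i-\xi_{i+1}}.
\]

\begin{lemma}\label{lem:relations}
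The $u_i$ commute with each other, and for every $f\in R$ we have
\begin{align*}
f(u)\,\tau&=\tau\,(f\circ\pi)(u),\\
f(u)\,\lambda&=\lambda\,(f\circ\pi^{-1})(u),\\
f(u)\,s_i&=s_i\,(f\circ s_i)(u)+c\,(\nabla_if)(u).
\end{align*}
\end{lemma}

\begin{proof}
We start with $f=\xi_j$. By definition $s_iu_is_i=u_{i+1}+cs_i$, and $s_i$ commutes with $u_j$ for $j\neq i,i+1$. This is the third identity. For $i<n$ we have
\[
u_{i+1}x_1=x_1\bigl(u_{i+1}+c(1,i+1)\bigr)=x_1\,\omega u_i\omega^{-1},
\]
so $u_{i+1}\tau=\tau u_i$. Also $\lambda\tau=y_nx_n=u_n+t$, so $u_1\tau=\tau\lambda\tau=\tau(u_n+t)$. This is the first identity. The second is obtained from it by the anti-involution $x_i\leftrightarrow y_i$, $g\mapsto g^{-1}$ $(g\in\Sn)$, which fixes each $u_i$ and exchanges $\tau$ with $\lambda$.

For $j>1$ we now get $u_1u_j=\tau\lambda u_j=\tau u_{j-1}\lambda=u_ju_1$. Thus $u_j$ commutes with the algebra generated by $u_1,s_1,\dots,s_{j-2}$, which contains $u_1,\dots,u_{j-1}$. Finally, each of the three identities passes from $f$ and $f'$ to $ff'$. For the third one, use $\nabla_i(ff')=(\nabla_if)(f'\circ s_i)+f\,\nabla_if'$.
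\end{proof}

\subsection{The evaluation map}

\begin{lemma}\label{lem:ev}
Evaluation at $(1,\dots,1)$ descends to a functional $\ev:L\to\C$. For all $v\in L$ it satisfies
\[
\ev(s_iv)=\ev(\tau v)=\ev(v),\qquad \ev(\lambda v)=\ev(u_1v).
\]
\end{lemma}

\begin{proof}
On $\Delta$ we have $\sum_iy_i=t\sum_i\partial/\partial x_i$, since the reflection terms cancel. If $P\in N$ is homogeneous of degree $k$, then
\[
(y_1+\dots+y_n)^kP=t^k\,k!\,P(1,\dots,1)
\]
is a constant lying in $N$, and is therefore zero. So $\ev$ is well defined. Permuting the variables or multiplying by $x_1$ does not change the value at $(1,\dots,1)$, which gives the first two equalities. The last one follows from $\tau\lambda=u_1$.
\end{proof}

Define linear operators on the full dual space $R^*$ by
\begin{align*}
(\widehat u_i\phi)(f)&=\phi(\xi_if), & (\widehat\tau\phi)(f)&=\phi(f\circ\pi),\\
(\widehat s_i\phi)(f)&=\phi(f\circ s_i+c\nabla_if), & (\widehat\lambda\phi)(f)&=\phi\bigl(\xi_1\cdot(f\circ\pi^{-1})\bigr).
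\end{align*}
We will not need to know any relations between them. For $w\in\C^n$ let $\delta_w\in R^*$ be the functional $f\mapsto f(w)$. The $\delta_w$ are linearly independent, and substitution gives
\begin{gather}
\widehat u_i\delta_w=w_i\delta_w,\qquad \widehat\tau\delta_w=\delta_{\pi w},\qquad \widehat\lambda\delta_w=w_1\delta_{\pi^{-1}w},\label{eq:delta1}\\
(1-\widehat s_i)\delta_w=\frac{w_i-w_{i+1}-c}{w_i-w_{i+1}}\,(\delta_w-\delta_{s_iw})\qquad\text{if }w_i\ne w_{i+1}.\label{eq:delta2}
\end{gather}
Set $w^\circ=(0,-c,\dots,-(n-1)c)$.

\begin{proposition}\label{prop:Phi}
Define $\Phi:L\to R^*$ by $\Phi(v)(f)=\ev(f(u)v)$. Then $\Phi$ is injective, $\Phi(1)=\delta_{w^\circ}$, and $\Phi(gv)=\widehat g\,\Phi(v)$ for $g\in\{u_i,s_i,\tau,\lambda\}$.
\end{proposition}

\begin{proof}
The last claim is clear for $g=u_i$. For the other generators, move $g$ to the left of $f(u)$ by Lemma \ref{lem:relations} and remove it by Lemma \ref{lem:ev}. For instance,
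\[
\ev\bigl(f(u)\lambda v\bigr)=\ev\bigl(\lambda\,(f\circ\pi^{-1})(u)v\bigr)=\ev\bigl(u_1\,(f\circ\pi^{-1})(u)v\bigr).
\]
Since $u_i\cdot1=-(i-1)c$, we have $\Phi(1)=\delta_{w^\circ}\neq0$. So $\ker\Phi$ is a proper submodule of the simple module $L$, and it vanishes.
\end{proof}

\section{Singular curves}\label{sec:geometry}

From now on $t=n$ and $c=m$, so that $L=L_{m/n}(\triv)$.

\subsection{Parabolic Hilbert schemes on singular curves}
Since $m$ and $n$ are coprime, $x=z^n$ and $y=z^m$ embed $\cO_C$ in $\C[[z]]$. We let $\C^*$ act so that $z^a$ has weight $a$. The powers of $z$ lying in $\cO_C$ are called \emph{monomials}, and we write $\deg z^a=a$. A monomial is determined by its degree, so the $\C^*$-invariant ideals are the monomial ones. The ring $\cO_C$ is free over $\C[[x]]$ with basis $1,y,\dots,y^{n-1}$, and these are the only monomials outside $x\cO_C$.

Write $X_k=\PHilb_{k,n+k}(C)$ and $X=\bigsqcup_kX_k$. Homology does not see nilpotents, so we give all spaces their reduced structure. The ideals in \eqref{eq:flag} contain $x^{k+1}$, and hence $X_k$ is a closed subvariety of a product of Grassmannians of $\cO_C/x^{k+1}\cO_C$. As $\cO_C$ is local and $\dim J_i/J_{i-1}=1$, we have $yJ_i\subset J_{i-1}$.

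For a fixed point $p\in X$, let $b_i=b_i(p)$ be the unique monomial in $J_i\setminus J_{i-1}$. Define $w(p)\in\Z^n$ by
\[
w_i(p)=\deg b_i-m(n-1).
\]
The entries of $w(p)$ are pairwise distinct.

\begin{lemma}\label{lem:fixed}
Each $X_k$ has finitely many fixed points, and $p\mapsto w(p)$ is injective on the fixed points of $X$. The variety $X_0$ is a single point $p_\circ$, and $w(p_\circ)=w^\circ$.
\end{lemma}

\begin{proof}
Finiteness holds because $\cO_C/x^{k+1}\cO_C$ has finitely many monomial subspaces. By Nakayama's lemma $b_1,\dots,b_n$ generate $J_n$ over $\C[[x]]$, and $J_i=xJ_n+\C b_1+\dots+\C b_i$. So $w(p)$ determines $p$. A point of $X_0$ is a complete flag of ideals in $\cO_C/x\cO_C=\C[y]/(y^n)$. There is only one, and it has $b_i=y^{n-i}$.
\end{proof}

\subsection{Localized equivariant homology}
For a projective $\C^*$-variety $Y$, the equivariant Borel-Moore homology $H^{\C^*}_*(Y)$ with complex coefficients is a graded module over $H^*_{\C^*}(\mathrm{pt})=\C[\hbar]$. We put
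\[
\Hloc(Y)=H^{\C^*}_*(Y)/(\hbar-1),\qquad U=\bigoplus_{k\ge0}\Hloc(X_k).
\]
All our operators are homogeneous and $\C[\hbar]$-linear, so setting $\hbar=1$ retains the same information as inverting $\hbar$. We use the following standard facts, see \cite{Br,GKM} and \cite[Chapters 2 and 19]{F}.

\begin{enumerate}
\item (Localization.) If $Y$ has finitely many fixed points, then their classes $[p]$ form a basis of $\Hloc(Y)$. For an equivariant line bundle $\cM$ whose fiber at $p$ has weight $a$, one has $c_1(\cM)\cap[p]=a[p]$.
\item (Gysin map.) An invariant section $\sigma$ of $\cM$, with zero locus $\iota:Z\hookrightarrow Y$, defines a map $\sigma^!:\Hloc(Y)\to\Hloc(Z)$ such that $\iota_*\sigma^!=c_1(\cM)\cap-$. It is the cap product with the pull-back of the Thom class, and $\sigma$ need not be regular.
\end{enumerate}
We write $\int:U\to\C$ for the push-forward to a point, so that $\int[p]=1$.

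\begin{lemma}\label{lem:gysin}
Let $Y$ be a projective $\C^*$-variety with finitely many fixed points, and let $p$ be one of them.
\begin{itemize}
\item[(a)] In the setting of (2), let $a$ be the weight of $\cM$ at $p$. If $p\in Z$, then $\sigma^![p]=a[p]$. Otherwise $a=0$ and $\sigma^![p]=0$.
\item[(b)] Suppose that $\rho:Y\to Y'$ is the bundle of lines in an equivariant vector bundle of rank two, whose fiber $E$ over $\rho(p)$ has weights $a\ne a'$. Let $p$ be the line of weight $a$ and $p'$ the line of weight $a'$. Then
\[
\rho^*\rho_*[p]=\frac{[p]-[p']}{a'-a}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\iota_*\sigma^![p]=a[p]$, and $\iota_*$ is injective by (1). If $p\notin Z$, then $\sigma(p)$ is a nonzero invariant vector, so $a=0$.

(b) The left-hand side is the class of $F=\PP(E)$. Let $\ell$ be the tautological line bundle on $F$. The map $\ell\to E/p$ has a single simple zero, at $p$, so $[p]=(a'-c_1(\ell))\cap[F]$. In the same way $[p']=(a-c_1(\ell))\cap[F]$. Now subtract.
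\end{proof}

\subsection{Geometric operators}\label{sec:operators}
We define the operators and compute each of them on a fixed point $p$. We abbreviate $w=w(p)$, and $\C_a$ denotes the character of weight $a$.

\medskip\noindent\emph{Chern classes.} Let $\mathsf c_i=c_1(\cL_i)-m(n-1)$. Then
\begin{equation}\label{eq:c}
\mathsf c_i\cap[p]=w_i[p].
\end{equation}

\medskip\noindent\emph{The shift.} Define $T:X_k\to X_{k+1}$ by
\[
T(J_0\subset\dots\subset J_n)=(xJ_{n-1}\subset J_0\subset\dots\subset J_{n-1}).
\]
It is an isomorphism onto the locus $W_{k+1}\subset X_{k+1}$ where $J_1\subset x\cO_C$, with inverse $(J_1\subset\dots\subset J_n\subset x^{-1}J_1)$. The monomials of $Tp$ are $(xb_n,b_1,\dots,b_{n-1})$, so
\begin{equation}\label{eq:T}
T_*[p]=[Tp],\qquad w(Tp)=\pi w.
\end{equation}

\medskip\noindent\emph{The operator $\Lambda$.} Since $yJ_1\subset J_0\subset x\cO_C$, the natural map $\cL_1\to\cO_C/x\cO_C$ takes values in the line $\C y^{n-1}$. It is thus an invariant section $\eta$ of $\Hom(\cL_1,\C_{m(n-1)})$. Its zero locus in $X_k$ is $W_k$, where $W_0=\emptyset$. Identifying $W_k$ with $X_{k-1}$ by $T$, we set
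\[
\Lambda=-T_*^{-1}\eta^!:\Hloc(X_k)\to\Hloc(X_{k-1}),
\]
and $\Lambda=0$ on $\Hloc(X_0)$. The line bundle has weight $-w_1$ at $p$, so Lemma \ref{lem:gysin}(a) gives
\begin{equation}\label{eq:Lambda}
\Lambda[p]=\begin{cases}w_1[T^{-1}p]&\text{if }p\in W_k,\\ 0&\text{otherwise, and then }w_1=0.\end{cases}
\end{equation}

\medskip\noindent\emph{Springer correspondences.} Let $1\le i<n$. Multiplication by $y$ is an invariant section $\sigma_i$ of $\Hom(\C_m\otimes\cL_{i+1},\cL_i)$. Its zero locus $\gamma_i:D_i\hookrightarrow X_k$ is given by $yJ_{i+1}\subset J_{i-1}$. On $D_i$ both $x$ and $y$ annihilate $J_{i+1}/J_{i-1}$, so every line in this plane defines an ideal $J_i$. Forgetting $J_i$ is therefore a $\PP^1$-bundle $\rho_i$ from $D_i$ onto its image. We set
\[
B_i=-\gamma_{i*}\,\rho_i^*\,\rho_{i*}\,\sigma_i^!.
\]
At a fixed point, $\sigma_i$ is nonzero exactly when $yb_{i+1}=b_i$. Hence
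\begin{equation}\label{eq:D}
p\notin D_i\iff b_i=yb_{i+1}\iff w_i-w_{i+1}=m.
\end{equation}
If $p\in D_i$, let $p'\in D_i$ be the other fixed point in its fiber. It is obtained by exchanging $b_i$ and $b_{i+1}$, so $w(p')=s_iw$. The line bundle has weight $w_i-w_{i+1}-m$ at $p$, and the two parts of Lemma \ref{lem:gysin} give
\begin{equation}\label{eq:B}
B_i[p]=\begin{cases}\dfrac{w_i-w_{i+1}-m}{w_i-w_{i+1}}\,\bigl([p]-[p']\bigr)&\text{if }p\in D_i,\\[2mm] 0&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{eq:D}, the coefficient in the first case is nonzero.

\begin{remark}
These are the operators of \cite[Section 7.3]{GSV}, where the $B_i$ serve to define the Springer action. The flag is numbered there in the opposite order, $I_{k+n-i}=J_i$, so our $\cL_i$ and $B_i$ are their $\cL_{n+1-i}$ and $B_{n-i}$. We have included minus signs in $\Lambda$ and $B_i$ so that, with our sign conventions for Gysin maps, the matrices agree with theirs.
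\end{remark}

\begin{proposition}\label{prop:Psi}
Define $\Psi:U\to R^*$ by $\Psi(\alpha)(f)=\int f(\mathsf c_1,\dots,\mathsf c_n)\cap\alpha$. Then $\Psi$ is injective, $\Psi[p_\circ]=\delta_{w^\circ}$, and $\Psi$ intertwines $\mathsf c_i$, $1-B_i$, $T_*$, $\Lambda$ with $\widehat u_i$, $\widehat s_i$, $\widehat\tau$, $\widehat\lambda$, respectively.
\end{proposition}

\begin{proof}
By \eqref{eq:c} we have $\Psi[p]=\delta_{w(p)}$, so the first two claims follow from Lemma \ref{lem:fixed}. For the last one, compare \eqref{eq:c}--\eqref{eq:B} with \eqref{eq:delta1} and \eqref{eq:delta2}. In the cases where $\Lambda[p]=0$ or $B_i[p]=0$ because $p$ is outside the zero locus, the coefficient in \eqref{eq:delta1} or \eqref{eq:delta2} vanishes as well.
\end{proof}

\begin{lemma}\label{lem:generate}
If a subspace $U'\subset U$ contains $[p_\circ]$ and is stable under $T_*$ and all the $B_i$, then $U'=U$.
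\end{lemma}

\begin{proof}
Let $p\in X_k$ be a fixed point with $k>0$. Its $n$ monomials are distinct and none of them is $1$, so at least one lies in $x\cO_C$. Let $j$ be the smallest index with $b_j\in x\cO_C$. We show that $[p]\in U'$ by induction on $k$ and, for fixed $k$, on $j$.

If $j=1$, then $p\in W_k$, so $[p]=T_*[q]$ for a fixed point $q\in X_{k-1}$. If $j>1$, then $b_{j-1}\neq yb_j$, because only the latter lies in $x\cO_C$. So $p\in D_{j-1}$ by \eqref{eq:D}. The other fixed point $p'\in D_{j-1}$ in its fiber has a smaller value of $j$, whence $[p']\in U'$. By \eqref{eq:B}, $B_{j-1}[p']$ is a nonzero multiple of $[p']-[p]$. Thus $[p]\in U'$.
\end{proof}

\begin{theorem}\label{thm:main}
{\rm(a)} The assignment \eqref{eq:assignment} defines an action of $H_{n,m}$ on $U$.

{\rm(b)} There is an isomorphism of $H_{n,m}$-modules $\Theta:L_{m/n}(\triv)\to U$ such that $\Theta(1)=[p_\circ]$ and $\int\Theta(v)=\ev(v)$. Under it, the class of a fixed point $p$ corresponds to the unique joint eigenvector $v$ of the $u_i$ with eigenvalue $w(p)$ and $\ev(v)=1$.
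\end{theorem}

\begin{proof}
By Propositions \ref{prop:Phi} and \ref{prop:Psi}, both $\Phi(L)$ and $\Psi(U)$ contain $\delta_{w^\circ}$ and are stable under $\widehat u_i,\widehat s_i,\widehat\tau,\widehat\lambda$. Since $L$ is generated by $1$, we get $\Phi(L)\subset\Psi(U)$. Lemma \ref{lem:generate}, applied to $U'=\Psi^{-1}(\Phi(L))$, gives the opposite inclusion.

Therefore $\Theta=\Psi^{-1}\Phi$ is a linear isomorphism $L\to U$, and it carries $u_i,s_i,\tau,\lambda$ to $\mathsf c_i,1-B_i,T_*,\Lambda$. This proves (a) and shows that $\Theta$ is an isomorphism of modules with $\Theta(1)=[p_\circ]$. Evaluating $\Psi\Theta(v)=\Phi(v)$ at $f=1$ gives $\int\Theta(v)=\ev(v)$. Finally, the classes $[p]$ form an eigenbasis with distinct joint eigenvalues $w(p)$, and $\int[p]=1$.
\end{proof}

\begin{remark}
Formulas \eqref{eq:T} and \eqref{eq:B} are the recursion that produces the renormalized basis $\widetilde v_{\mathbf a}$ of \cite[Section 6.2]{GSV} from the vector $1$. So $\Theta^{-1}[p]=\widetilde v_{\mathbf a}$, where the label $\mathbf a$ is read off from $b_i=x^{a_i}y^{\alpha_i}$ with $0\le\alpha_i<n$. Theorem \ref{thm:main}(b) thus describes that renormalization as the condition $\widetilde v_{\mathbf a}(1,\dots,1)=1$.
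\end{remark}

\begin{example}
Let $n=2$ and $m=3$. Then $X_1=D_1=\PP^1$. Its fixed points $p=Tp_\circ$ and $p'$ have monomials $(x,y)$ and $(y,x)$, so $w(p)=(-1,0)$ and $w(p')=(0,-1)$. We have $[p]=\Theta(x_1)$, and \eqref{eq:B} reads $(1-s_1)[p]=4([p]-[p'])$. Hence $[p']=\Theta(\frac34x_1+\frac14x_2)$. This polynomial does take the value $1$ at $(1,1)$. It is also killed by $u_1=x_1y_1$, because $y_1\cdot x_1=-1$ and $y_1\cdot x_2=3$.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
Let $\Pi:X\to\Hilb(C)$ send a flag to $J_n$. Over each monomial ideal $J$ lies exactly one fixed point with $w_1>\dots>w_n$, obtained by listing the monomials of $J\setminus xJ$ by decreasing degree. So $\Pi_*$ is surjective, and it kills the image of each $B_i$ by \eqref{eq:B}.

If a fixed point $p$ has $w_i<w_{i+1}$, then $p\in D_i$ and $[p]-[p']\in B_iU$. Sorting in this way, every $[p]$ is congruent modulo $\sum_iB_iU$ to the class of the decreasing fixed point over the same ideal. Hence
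\[
\ker\Pi_*=\sum_i(1-s_i)U=(1-e)U.
\]
Thus $\Pi_*$ identifies $eU\cong eL_{m/n}(\triv)$ with the localized homology of $\Hilb(C)$.
\end{proof}

\end{document}
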